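\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Qubit exactly coupled to an effective negative-temperature bath in a collision model at arbitrary detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two baths of positive temperature can act on a qubit as one bath of negative temperature. In the collision model proposed for this purpose by Yan, Man, Zhang, and Xia, the qubit is the lower doublet of a $\Lambda$-type qutrit, whose top level is eliminated approximately at large detuning. We show that the elimination can be made exact at any detuning, resonance included, and for any collision duration. The qubit then obeys a thermal master equation after every collision, with no error and no work input. We prove that the original scheme, in contrast, eventually fills the top level to a population independent of the detuning. Constant couplings are exact if and only if three Rabi cycle numbers form a non-obtuse integer triangle. An explicit four-segment collision attains the least possible dephasing, in a time optimal up to a constant factor. Hyperbolic-secant couplings in the ratio $3:4$ are exact for all detunings at once. For a common real envelope, we prove that this property forces a Pythagorean ratio and that the hyperbolic secant is the unique solution of least phase winding. With oscillator ancillas, every exact collision is trivial.
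\end{abstract}

\maketitle

\section{Introduction}

A collision model replaces a bath by a stream of ancillas, each of which interacts once with the system \cite{Rau,Scarani,Review}. When the interaction is resonant and conserves the free energy levels' total, the reduced dynamics can often be solved for collisions of any strength \cite{Scarani,Ramon}. Off-resonant interactions offer more freedom, because a detuned level can mediate a coupling that is absent from the Hamiltonian \cite{James}. Three-body couplings for thermal machines are commonly produced in this way \cite{Mitchison,Aamir}. The mediating level is, however, removed only perturbatively. This matters in a collision model, where a small error is repeated indefinitely.

Negative absolute temperatures have been studied since the experiments on nuclear spins \cite{Purcell,Ramsey}. Two ordinary baths can invert a transition of a qutrit \cite{Scovil}, and Bera \textit{et al.} developed this into a synthetic negative-temperature bath \cite{Bera}. All three levels are occupied in that setting. Brunner \textit{et al.} showed that a qubit acquires the possibly negative virtual temperature of two thermal qubits, provided that a three-body interaction is available \cite{Brunner}. A recent collision experiment inverts a nuclear spin with a single reservoir, using work supplied by the drive \cite{Pal}. The work closest to ours is that of Yan, Man, Zhang, and Xia \cite{Yan}. They obtain the three-body interaction from two-body collisions with a qutrit by adiabatically eliminating its top level, and they check the resulting qubit master equation numerically. Their scheme needs a large detuning and a collision duration bounded from both sides. They conclude that an effective qubit is unavailable closer to resonance.

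In this paper, we keep the system, the ancillas, and the two-body coupling operators of Ref.~\cite{Yan} and remove all of its approximations. We first show that the qubit description survives at long times only if the leakage to the top level is exactly zero. When it is zero, a thermal master equation holds exactly after every collision. We then find all constant couplings with zero leakage, and none of them lies in the regime of Ref.~\cite{Yan}. For every detuning and duration, we give phase-modulated couplings that realize the three-body unitary of Ref.~\cite{Yan} exactly. Finally, we construct smooth real couplings whose leakage vanishes for all detunings simultaneously, and we determine the coupling ratios for which this is possible. The constructions adapt ideas from coherent control, namely commensurate Rabi frequencies \cite{Shi}, the phase jump of Levine \textit{et al.} \cite{Levine}, and transparent hyperbolic-secant pulses \cite{RZ,Economou,Kyoseva}. All results are analytical, and the numbers quoted are evaluations of closed formulas.

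\section{Collision Model}

The system S is a $\Lambda$-type qutrit with levels $s=0,1,2$. In each step it meets two fresh qubits $A_1$ and $A_2$, with frequencies $\omega_1>\omega_2>0$ and finite inverse temperatures $\beta_1,\beta_2>0$. The transitions $0\leftrightarrow2$ and $1\leftrightarrow2$ have frequencies $\omega_1+\delta$ and $\omega_2+\delta$. The lower doublet therefore has the splitting $\omega_S=\omega_1-\omega_2$. With $\hbar=1$ and $\sigma^{kk'}=|k\rangle\langle k'|$, the interaction-picture Hamiltonian is
\begin{align}
H(t)&=h_1(t)\sigma_{A_1}^{10}\sigma_S^{02}+h_2(t)\sigma_{A_2}^{10}\sigma_S^{12}+\mathrm{h.c.},\notag\\
h_m(t)&=g_m(t)e^{-i\delta t}. \label{H}
\end{align}
The couplings $g_m(t)$ are integrable and are the same in every step. In Ref.~\cite{Yan} they are constant over a duration $\tau$. We denote the propagator of one collision by $U$. Shifting the time origin conjugates $U$ by a phase on level 2, which affects none of the quantities below.

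Let $|\mu\nu,s\rangle$ be the state with $A_1$, $A_2$, and S in the levels $\mu$, $\nu$, and $s$. The ancillas arrive in $|\mu\nu\rangle$ with probability
\begin{equation}
w_{\mu\nu}=\frac{x_1^{\mu}x_2^{\nu}}{(1+x_1)(1+x_2)},\qquad x_m=e^{-\beta_m\omega_m}.
\end{equation}
The Hamiltonian preserves the sectors
\begin{align}
\mathcal K_1&=\mathrm{span}\{|11,0\rangle,|01,2\rangle\},\notag\\
\mathcal K_2&=\mathrm{span}\{|11,1\rangle,|10,2\rangle\},\notag\\
\mathcal K_3&=\mathrm{span}\{|10,0\rangle,|01,1\rangle,|00,2\rangle\}.
\end{align}
It annihilates the other five basis states, each of which we count as a sector of its own. The two lower levels exchange population directly only in $\mathcal K_3$, with the Raman probability
\begin{equation}
P=|\langle01,1|U|10,0\rangle|^2 .
\end{equation}

We call a collision \textit{closed} if $U$ preserves the lower subspace, spanned by the states with $s=0,1$. A system prepared in the doublet is then a qubit at the end of every step, although level 2 may be visited during the step. Since the ancillas are thermal, one pair of couplings must achieve this in all three sectors.

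The problem simplifies for a common envelope, $g_m(t)=g_mf(t)$ with real nonzero $g_m$. Put $g_3=(g_1^2+g_2^2)^{1/2}$. In $\mathcal K_3$, only the bright state $(g_1|10,0\rangle+g_2|01,1\rangle)/g_3$ couples to level 2, and the orthogonal dark state does not evolve \cite{MS}. Each $\mathcal K_j$ thus reduces to the two-level problem
\begin{equation}
i\dot a=gf\,b,\qquad i\dot b=\delta b+gf^*a \label{TL}
\end{equation}
with $g=g_j$. Here $a$ and $e^{i\delta t}b$ are the lower and upper amplitudes. Let $u_j$ be the final value of $a$ for the initial condition $(a,b)=(1,0)$, and let $\ell_j=1-|u_j|^2$. The collision is closed if and only if $\ell_1=\ell_2=\ell_3=0$. Whether or not it is closed,
\begin{equation}
P=\frac{g_1^2g_2^2}{g_3^4}\,|u_3-1|^2. \label{P}
\end{equation}

\section{Exact Continuous-Time Master Equation}

In this section the couplings are arbitrary. For fixed $\mu\nu$, the three states $|\mu\nu,s\rangle$ belong to different sectors. After the ancillas are traced out, the populations of S therefore decouple from its coherences. They form a Markov chain with transition probabilities
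\begin{equation}
Q_{s's}=\sum_{\mu\nu\mu'\nu'}w_{\mu\nu}\,|\langle\mu'\nu',s'|U|\mu\nu,s\rangle|^2 .
\end{equation}
Consider the distribution $(\bar p_0,\bar p_1,\bar p_2)\propto(1,x_1/x_2,x_1)$. The product $w_{\mu\nu}\bar p_s$ is constant on each sector. The corresponding joint state commutes with $U$, so $\bar p$ is stationary.

As $\bar p$ is strictly positive, the chain has no transient states. It is thus irreducible whenever the nonzero transitions, taken without direction, connect the three levels. It is then also aperiodic, since $Q_{00}\geq w_{00}>0$. The levels are connected, in particular, when $P>0$ and the collision is not closed. \textit{In that case, however small the leakage per collision, every initial state leads to}
\begin{equation}
\lim_{n\to\infty}p_2(n)=\bar p_2=\frac{1}{1+e^{\beta_1\omega_1}+e^{\beta_2\omega_2}}, \label{LEAK}
\end{equation}
where $n$ counts the collisions. This is the steady state of a qutrit coupled resonantly to the two baths \cite{Scovil,Bera}. A large detuning delays it but does not change it.

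Suppose now that the collision is closed and that S starts in the doublet. The states $|11,0\rangle$ and $|11,1\rangle$ acquire phase factors $u_1$ and $u_2$. On $\{|10,0\rangle,|01,1\rangle\}$, $U$ is a $2\times2$ unitary matrix, whose diagonal entries $v_0,v_1$ have modulus $\sqrt{1-P}$. Summing over the four ancilla states gives the exact one-step map
\begin{equation}
\rho_{11}\mapsto(1-qP)\rho_{11}+w_{10}P,\qquad \rho_{01}\mapsto c\rho_{01}, \label{MAP}
\end{equation}
where $q=w_{10}+w_{01}<1$ and
\begin{equation}
c=w_{00}+w_{10}v_0+w_{01}v_1^*+w_{11}u_1u_2^* . \label{C}
\end{equation}
The triangle inequality and the concavity of the square root give
\begin{equation}
|c|\leq1-q+q\sqrt{1-P}\leq\sqrt{1-qP}. \label{CB}
\end{equation}

Let $\tau$ be the time per step and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Consider the equation
\begin{align}
\frac{d\rho}{dt}={}&-i\epsilon[\sigma_S^{11},\rho]+\gamma_\phi\mathcal D[\sigma_S^{11}]\rho\notag\\
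&+\frac{\gamma}{q}\Big(w_{10}\mathcal D[\sigma_S^{10}]+w_{01}\mathcal D[\sigma_S^{01}]\Big)\rho, \label{ME}
\end{align}
with $\epsilon=(\arg c)/\tau$ and
\begin{equation}
\gamma=-\frac{\ln(1-qP)}{\tau},\qquad \gamma_\phi=\frac1\tau\ln\frac{1-qP}{|c|^2}.
\end{equation}
By Eq.~(\ref{CB}), $\gamma_\phi\geq0$, so the generator has the Gorini-Kossakowski-Sudarshan-Lindblad form. If $c=0$, we read $\gamma_\phi=\infty$ as complete dephasing. Under Eq.~(\ref{ME}), $\rho_{11}-w_{10}/q$ decays as $e^{-\gamma t}$ and $\rho_{01}$ evolves as $e^{[i\epsilon-(\gamma+\gamma_\phi)/2]t}$. At $t=\tau$ this is the map (\ref{MAP}). \textit{For every closed collision, Eq.~(\ref{ME}) therefore gives the exact state at all times $t=n\tau$.}

For $P>0$, the ratio of the upward and downward rates is $x_1/x_2=e^{-\beta_S\omega_S}$, with
\begin{equation}
\beta_S=\frac{\beta_1\omega_1-\beta_2\omega_2}{\omega_1-\omega_2}.
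\end{equation}
This is the inverse virtual temperature of Refs.~\cite{Brunner,Bera,Yan}. It takes any real value for suitable positive $\beta_1,\beta_2$, and the qubit converges to the corresponding Gibbs state. Moreover, $|10,0\rangle$ and $|01,1\rangle$ are degenerate, so $U$ commutes with the free Hamiltonian on the lower subspace. Switching or modulating the couplings thus does no work in any run of a closed collision.

It remains to find closed collisions with $P>0$.

\section{Collision Duration and Leakage}

For constant couplings $g_1,g_2>0$ acting for a time $\tau$, the number of Rabi cycles in $\mathcal K_j$ is
\begin{equation}
k_j=\frac{\tau}{2\pi}\sqrt{\delta^2+4g_j^2}.
\end{equation}
Solving Eq.~(\ref{TL}) gives
\begin{align}
u_j&=e^{-i\delta\tau/2}\Big(\cos\pi k_j+\frac{i\delta\tau}{2\pi k_j}\sin\pi k_j\Big),\notag\\
\ell_j&=\frac{4g_j^2}{\delta^2+4g_j^2}\sin^2\pi k_j . \label{RABI}
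\end{align}
We apply these formulas to tuned durations, to the durations used in Ref.~\cite{Yan}, and to arbitrary durations.

In \textit{case (a)}, the constant couplings are tuned so that the collision is closed. By Eq.~(\ref{RABI}), this means that all three $k_j$ are integers. Their definition is equivalent to
\begin{gather}
(\delta\tau/2\pi)^2=k_1^2+k_2^2-k_3^2,\notag\\
(g_1\tau/\pi)^2=k_3^2-k_2^2,\quad (g_2\tau/\pi)^2=k_3^2-k_1^2. \label{TRI}
\end{gather}
Conversely, any positive integers with $k_1,k_2<k_3$ and $k_3^2\leq k_1^2+k_2^2$ define admissible parameters through Eq.~(\ref{TRI}). \textit{Up to the time scale and the sign of $\delta$, closed collisions with constant couplings correspond exactly to non-obtuse integer triangles $(k_1,k_2,k_3)$ with a strictly longest side $k_3$.} Their Raman probability is
\begin{equation}
P=\frac{4g_1^2g_2^2}{g_3^4}\sin^2\Big(\frac{\pi k_3}{2}-\frac{\delta\tau}{4}\Big).
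\end{equation}

Right triangles describe resonance. The triangle $(3,4,5)$ gives $\delta=0$, $g_1\tau=3\pi$, $g_2\tau=4\pi$, and $P=(24/25)^2$. An effective qubit therefore exists with no detuning at all. Any acute triangle can be scaled to any $\delta\neq0$. The smallest is $(3,3,4)$, with $|\delta|\tau=2\sqrt2\pi$, equal couplings $g\tau=\sqrt7\pi$, and $P=\sin^2(\pi/\sqrt2)\approx0.63$. The triangles $(k-1,k,k+1)$ reach the far-off-resonant regime, with $g_m/|\delta|\to0$ and $P\to8/9$ as $k\to\infty$.

Equation (\ref{TRI}) also gives $(g_m\tau/\pi)^2\geq2k_3-1$ and $|\delta|\tau/2\pi<k_1\leq k_3-1$. Every closed collision with constant couplings hence satisfies
\begin{equation}
g_m^2\tau>\pi|\delta| . \label{NEC}
\end{equation}

In \textit{case (b)}, the parameters are those of Ref.~\cite{Yan}: $g_1=g_2=g\ll\delta$, and $\alpha\tau$ is small, where $\alpha=g^2/\delta$. Condition (\ref{NEC}) fails throughout this regime. With equal couplings, any leakage connects both lower levels to level 2, so Eq.~(\ref{LEAK}) applies. \textit{The qubit steady state of Ref.~\cite{Yan} is thus only metastable, however large the detuning.} At the temperatures used there, $\bar p_2\approx1/3$.

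The time scales are explicit for $x_1=x_2$, as in the simulations of Ref.~\cite{Yan}. Both lower levels then leak with probability $\kappa=w_{10}\ell_3/2+w_{11}\ell_1$, and $Q_{01}=Q_{10}=qP/2$. Starting from level 0,
\begin{align}
p_2(n)&=\bar p_2\big[1-(1-\kappa/\bar p_2)^n\big],\notag\\
p_0(n)-p_1(n)&=(1-qP-\kappa)^n .
\end{align}
For $\delta\tau\gg1$ we have $P\approx(\alpha\tau)^2$. The leakage $\kappa$ is of order $(g/\delta)^2$, unless the thermal weights or the sines in Eq.~(\ref{RABI}) are small. A transient qubit therefore generically requires $g\tau\gg1$, which is stronger than the coarse-graining condition $\delta\tau\gg1$.

This accounts for the two cases in Fig.~3 of Ref.~\cite{Yan}, where $\delta=200g$. For $\alpha\tau=0.01$, the collision spans more than sixty fast periods, yet $\kappa/\bar p_2\approx1\times10^{-4}$ exceeds $qP\approx5\times10^{-5}$. For $\alpha\tau=0.3$, one finds $qP\approx0.04$ and $\kappa/\bar p_2\approx3\times10^{-6}$. The agreement observed there ends on the scale of $3\times10^5$ collisions.

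The transient dynamics also contains a dephasing term. Let $\delta/g\to\infty$ at fixed $\theta=\alpha\tau$. Then $u_1,u_2\to e^{i\theta}$ and $v_0,v_1\to e^{i\theta}\cos\theta$, and Eq.~(\ref{C}) becomes
\begin{equation}
c=1-q\sin^2\theta+i(w_{10}-w_{01})\sin\theta\cos\theta .
\end{equation}
For $\theta\to0$, this gives $\gamma_\phi/\gamma\to1-(w_{10}-w_{01})^2/q$, which equals 1 when $x_1=x_2$. The term comes from the ancilla-dependent Stark shifts. It is absent in Ref.~\cite{Yan} because those shifts are moved into a rotating frame before the ancillas are traced out.

In \textit{case (c)}, both $\delta$ and $\tau>0$ are prescribed, and the phases of the couplings may vary in time. \textit{For every $\theta\in(0,\pi/2]$, there are couplings of constant modulus $g$, with}
\begin{equation}
g^2\tau^2=2\theta(4\pi-\theta), \label{COST}
\end{equation}
\textit{for which the collision is closed and acts on the lower subspace exactly as}
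\begin{equation}
U=\exp\big[i\theta(\sigma_{A_1}^{01}\sigma_{A_2}^{10}\sigma_S^{10}+\mathrm{h.c.})\big]. \label{TARGET}
\end{equation}
This is the three-body unitary used in Ref.~\cite{Yan}, with $\theta$ in place of $\alpha\tau$.

We divide the collision into four equal segments. The first two follow the Rydberg-gate sequence of Ref.~\cite{Levine}, which closes two trajectories with couplings $g$ and $\sqrt2g$. The last two cancel the Stark shifts.

Put $\Delta=4(2\pi-\theta)/\tau$. In the first segment take $h_1=h_2=h$, with $h(t)=ge^{-i\Delta t}$. That is, $g_m(t)=ge^{i(\delta-\Delta)t}$, and the phase ramp shifts the effective detuning to $\Delta$. Equation (\ref{RABI}) applies with $(\delta,\tau)$ replaced by $(\Delta,\tau/4)$. Since $(2\pi-\theta)^2+\theta(4\pi-\theta)=4\pi^2$, we have $k_3=1$. Writing $|\pm\rangle=(|10,0\rangle\pm|01,1\rangle)/\sqrt2$, we see that the bright state $|+\rangle$ returns with the factor $-e^{-i\Delta\tau/8}=e^{i\theta/2}$. In $\mathcal K_1$ and $\mathcal K_2$ the Hamiltonian is traceless, so the propagator is the matrix $G_0$ of the family
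\begin{equation}
G_\xi=\begin{pmatrix}a_0&-b_0^*e^{i\xi}\\ b_0e^{-i\xi}&a_0^*\end{pmatrix}.
\end{equation}
Here $a_0$ is the value of $u_1$ for this segment, which is nonzero because $\Delta\neq0$.

In the second segment take $h(t+\tau/4)=e^{i\xi}h(t)$, with $\xi=\pi+2\arg a_0$. The bright state gains another factor $e^{i\theta/2}$. In $\mathcal K_1$ and $\mathcal K_2$, the leakage amplitude is
\begin{equation}
(G_\xi G_0)_{21}=b_0(a_0e^{-i\xi}+a_0^*)=0 .
\end{equation}
The first half of the collision is therefore closed. It multiplies $|+\rangle$ by $e^{i\theta}$, leaves $|-\rangle$ unchanged, and multiplies $|11,0\rangle$ and $|11,1\rangle$ by a common phase factor $u$.

In the second half take $h_1(t+\tau/2)=h(t)^*$ and $h_2=-h_1$. Conjugating the coupling changes a two-level propagator $G$ into $ZG^*Z$, where $Z=\mathrm{diag}(1,-1)$. Reversing its sign changes $G$ into $ZGZ$. The bright state is now $|-\rangle$. The second half is thus closed, multiplies $|-\rangle$ by $e^{-i\theta}$, leaves $|+\rangle$ unchanged, and multiplies $|11,0\rangle$ and $|11,1\rangle$ by $u^*$. The product of the two halves is Eq.~(\ref{TARGET}).

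This collision has $P=\sin^2\theta$, which covers all of $(0,1]$, and $c=1-q+q\cos\theta$. It saturates the first inequality in Eq.~(\ref{CB}). \textit{No closed collision with the same $P$ preserves more coherence.}

Its duration is also optimal up to a constant. For arbitrary couplings with $|g_m(t)|\leq g$ on $[0,\tau]$, the forward and backward integral equations for the propagator give
\begin{equation}
\sqrt P=\Big|\int_0^\tau\!dt\int_0^t\!dt'\,h_2(t)K(t,t')h_1(t')^*\Big|\leq\frac{g^2\tau^2}{2},
\end{equation}
where $K(t,t')=\langle00,2|U(t,t')|00,2\rangle$ has modulus at most 1. Equation (\ref{COST}) gives $g^2\tau^2\leq8\pi\theta\leq4\pi^2\sqrt P$. At given $g$ and $P$, no collision, closed or not, can be shorter by more than a factor $\sqrt2\pi$.

We can now recover the master equation of Ref.~\cite{Yan} with an error bound valid for all times. That equation is Eq.~(\ref{ME}) with $\epsilon=\gamma_\phi=0$ and $\gamma=q\theta^2/\tau$. Denote its solution by $\rho_{\rm Y}(t)$, and let $\rho_n$ be the state after $n$ four-segment collisions. For $\theta<\pi/2$ and every initial qubit state,
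\begin{equation}
\sup_{n\geq0}\tfrac12\|\rho_n-\rho_{\rm Y}(n\tau)\|_1\leq e^{-1}\tan^2\theta . \label{UNIF}
\end{equation}

To prove this, note that both evolutions have the same fixed point. The exact decay exponents per step are $-\ln(1-qy)$, with $y=\sin^2\theta$ for the population and $y=1-\cos\theta$ for the coherence. Those of $\rho_{\rm Y}$ are $q\theta^2$ and $q\theta^2/2$. We use
\begin{gather}
qy\leq-\ln(1-qy)\leq-q\ln(1-y),\notag\\
2(1-\cos\theta)\geq\sin^2\theta\geq\theta^2\cos^2\theta,\notag\\
-2\ln\cos\theta\leq\tan^2\theta\leq\theta^2/\cos^2\theta .
\end{gather}
Each ratio of corresponding exponents lies between $\cos^2\theta$ and $1/\cos^2\theta$, so its logarithm is at most $\tan^2\theta$ in modulus. For positive $r,r'$ one has $|e^{-nr}-e^{-nr'}|\leq e^{-1}|\ln(r/r')|$, as follows by differentiating with respect to $\ln r$. The trace distance of two qubit states is the Euclidean distance between their pairs $(\rho_{11},\rho_{01})$. The initial distance to the fixed point is at most 1, and Eq.~(\ref{UNIF}) follows. In case (b), the same supremum is at least $\bar p_2$.

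\section{Collisions Closed at Every Detuning}

The collisions above are tuned to one value of $\delta$. We now show that fixed, smooth, real couplings can be closed for all $\delta$. Take positive integers with $n_1^2+n_2^2=n_3^2$, any width $T>0$, and
\begin{equation}
g_m(t)=\frac{n_m}{T}\,\mathrm{sech}\frac tT,\qquad -\infty<t<\infty . \label{SECH}
\end{equation}
Each sector is then a Rosen--Zener problem \cite{RZ}. Such pulses are known to be transparent at integer amplitude, also when several two-level systems are driven in parallel \cite{Economou,Kyoseva}. The Pythagorean relation makes the amplitude an integer in all three thermal sectors. (Pythagorean triples also occur in population transfer in four-level systems \cite{Suchowski}.)

Explicitly, with $y=[1+\tanh(t/T)]/2$ and $\chi=(1+i\delta T)/2$, Eq.~(\ref{TL}) becomes
\begin{equation}
y(1-y)a''+(\chi-y)a'+n_j^2a=0 .
\end{equation}
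The required solution is the polynomial $a={}_2F_1(-n_j,n_j;\chi;y)$. Indeed, $b=ia'(y)\,\mathrm{sech}(t/T)/2n_j$ vanishes at both ends. The Chu--Vandermonde sum at $y=1$ gives
\begin{equation}
u_j=\prod_{r=1}^{n_j}\frac{\delta T+i(2r-1)}{\delta T-i(2r-1)} . \label{UJ}
\end{equation}
\textit{The collision (\ref{SECH}) is therefore closed for every real $\delta$}, and
\begin{equation}
P=\frac{4n_1^2n_2^2}{n_3^4}\sin^2\Big\{\sum_{r=1}^{n_3}\arg[\delta T+i(2r-1)]\Big\}.
\end{equation}

The sum decreases strictly from $n_3\pi$ to 0 as $\delta T$ increases. For $(3,4,5)$, $P$ thus vanishes at only four values of $\delta T$, and it takes its maximum $(24/25)^2$ at resonance. For any $\delta\neq0$, the choice of $T$ gives any $P$ up to this maximum. For $|\delta|T\to\infty$, $P\simeq[\int g_1(t)g_2(t)dt/\delta]^2$. This is the weak, far-off-resonant collision of Ref.~\cite{Yan}, now with zero leakage.

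If the tails are cut at $|t|=\tau/2$, the propagator changes in norm by at most $\int_{|t|>\tau/2}\|H\|dt\leq4n_3e^{-\tau/2T}$. The leakage probability per step is then at most $16n_3^2e^{-\tau/T}$, uniformly in $\delta$.

There is a converse. \textit{Let $g_m(t)=g_mf(t)$, where $g_m>0$ and $f\not\equiv0$ is real, continuous, and integrable. If the collision is closed for every real $\delta$, then:}

\textit{(i) $f$ is real analytic, and $g_1:g_2:g_3=n_1:n_2:n_3$ for a primitive Pythagorean triple;}

\textit{(ii) the phase of $u_3$ decreases by $2\pi N$ as $\delta$ runs over the real axis, with an integer $N\geq n_3$;}

\textit{(iii) $N=n_3$ if and only if the couplings are those of Eq.~(\ref{SECH}), up to a time shift and an overall sign.}

In particular, equal couplings are excluded, and so are envelopes of finite duration. The $3:4$ hyperbolic secant is the only solution with the least winding $N=5$, up to these symmetries, its width, and the exchange of the two couplings. If $f$ decays exponentially, the leakage amplitudes are analytic in $\delta$ near the real axis. It is then enough to assume that the collision is closed on an interval of detunings.

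The proof has four steps. Equation (\ref{TL}) is the Zakharov--Shabat problem, and the first two steps are a version of the standard construction of its reflectionless potentials \cite{ZS,AKNS}, of which Eq.~(\ref{SECH}) is a known example \cite{SY}. The facts about entire functions used below can be found in Ref.~\cite{Boas}.

\textit{Step 1: polynomial solutions.} Fix $g\in\{g_1,g_2,g_3\}$. Define solutions $\psi_\pm=(a,b)^{\mathsf T}$ of Eq.~(\ref{TL}) by
\begin{align}
a(t)&=1-ig\int_{\pm\infty}^tf(t')b(t')\,dt',\notag\\
b(t)&=-ig\int_{\pm\infty}^te^{-i\delta(t-t')}f(t')a(t')\,dt'.
\end{align}
For $\pm\mathrm{Im}\,\delta\geq0$ the exponential has modulus at most 1, so the iteration series converges uniformly. Hence $\psi_\pm$ is continuous in this half-plane and analytic in its interior. By the Riemann--Lebesgue lemma, it tends to $(1,0)^{\mathsf T}$ there as $|\delta|\to\infty$. Likewise the final amplitude $u(\delta)$ is analytic in the lower half-plane, is continuous up to the real axis, and tends to 1.

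On the real axis, closedness gives $|u|=1$ and $\psi_-=u\psi_+$. So $u$ has finitely many zeros $z_1,\dots,z_N$ in the lower half-plane, counted with multiplicity. Put
\begin{equation}
D(\delta)=\prod_{k}(\delta-z_k),\qquad \bar D(\delta)=\prod_{k}(\delta-z_k^*).
\end{equation}
The maximum principle for $u\bar D/D$ and its reciprocal gives $u=D/\bar D$. The phase of $u$ therefore decreases by $2\pi N$.

The functions $\bar D\psi_-$ and $D\psi_+$ agree on the real axis and join into an entire function $\Psi=(A,B)^{\mathsf T}$ of $\delta$. By Liouville's theorem, $A=\sum_{r=0}^NA_r(t)\delta^r$ and $B=\sum_{r=0}^NB_r(t)\delta^r$, with $A_N=1$ and $B_N=0$. Setting $B_{-1}=0$, we obtain from Eq.~(\ref{TL})
\begin{equation}
i\dot A_r=gfB_r,\qquad B_{r-1}=i\dot B_r-gfA_r . \label{REC}
\end{equation}
In particular $gf=-B_{N-1}$, so $N\geq1$.

\textit{Step 2: continuation to complex time.} Since $f$ is real,
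\begin{equation}
\tilde\Psi(t,\delta)=e^{-i\delta t}\big(B(t,-\delta),A(t,-\delta)\big)^{\mathsf T}
\end{equation}
also solves Eq.~(\ref{TL}). Let $M$ be the matrix with columns $\Psi$ and $\tilde\Psi$. Then $e^{i\delta t}\det M$ is independent of $t$, and the limit $t\to+\infty$ at real $\delta$ gives
\begin{equation}
A(\delta)A(-\delta)-B(\delta)B(-\delta)=D(\delta)D(-\delta). \label{WR}
\end{equation}

Write $F\equiv0$ if $F/D$ is entire in $\delta$. At $t=0$ and $\delta=z_k$, the vector $\Psi=\bar D\psi_-$ has a nonzero component. By Hermite interpolation, choose a polynomial $C(\delta)$ such that this component of $\tilde\Psi-C\Psi$ vanishes at each $z_k$ to the multiplicity of $z_k$. Since $\det M\equiv0$, the other component does so too. The propagator of Eq.~(\ref{TL}) is entire in $\delta$, and hence
\begin{equation}
\tilde\Psi(t,\delta)\equiv C(\delta)\Psi(t,\delta) \label{CONG}
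\end{equation}
for all real $t$. These are $2N$ linear equations for the $2N$ unknowns $A_r,B_r$ with $r<N$. Their coefficients are exponential polynomials in $t$.

The solution is unique for each real $t$. To see this, let polynomials $\hat A,\hat B$ of degree below $N$ solve the homogeneous system, and form $\hat M$ from them as $M$ was formed from $A,B$. Then $\hat M(C,-1)^{\mathsf T}\equiv0$. By Eq.~(\ref{CONG}), both columns of the adjugate of $M$ are congruent to multiples of $(C,-1)^{\mathsf T}$. Thus $\hat M\,\mathrm{adj}\,M\equiv0$. The four entries of $e^{i\delta t}\hat M\,\mathrm{adj}\,M$ are
\begin{gather}
\hat A(\delta)A(-\delta)-\hat B(-\delta)B(\delta),\notag\\
\hat B(\delta)A(-\delta)-\hat A(-\delta)B(\delta),
\end{gather}
and their images under $\delta\to-\delta$. Each is therefore divisible by the coprime polynomials $D(\delta)$ and $D(-\delta)$. Having degree below $2N$, each vanishes. Equation (\ref{WR}) then gives $\hat M=0$.

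By Cramer's rule, $A_r$, $B_r$, and $f$ are quotients of exponential polynomials with no real poles. They extend meromorphically to complex $t$, where Eqs.~(\ref{REC})--(\ref{CONG}) remain valid.

\textit{Step 3: the residues are integers.} The functions $Y_\pm=A_0\pm B_0$ satisfy
\begin{equation}
i\dot Y_\pm=\pm gfY_\pm,\qquad Y_+Y_-=D(0)^2\neq0 .
\end{equation}
Hence $gf=i\dot Y_+/Y_+$. Every pole of $gf$ is simple, with residue $id$ for a nonzero integer $d$. At such a pole, one of $Y_\pm$ has a pole of order $|d|$ and the other vanishes.

At least one pole exists. Otherwise $Y_+$ would be entire, free of zeros, and of finite order, being a quotient of exponential polynomials. By Hadamard's theorem it would be the exponential of a polynomial. Then $f$ would be a nonzero polynomial, which is not integrable.

This reasoning holds for $g_1$, $g_2$, and $g_3$, with the same continuation of $f$. At any pole, the three integers therefore satisfy $|d_1|:|d_2|:|d_3|=g_1:g_2:g_3$. This proves (i) and shows that $|d_3|$ is a multiple of $n_3$.

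From now on take $g=g_3$. Downward induction in Eq.~(\ref{REC}) shows that the poles of $A_r$ and $B_r$ have order at most $N-r$. Those of $Y_\pm$ thus have order at most $N$. Hence $N\geq|d_3|\geq n_3$, which proves (ii).

\textit{Step 4: the case of equality.} If $N=n_3$, then $|d_3|=N$ at every pole $t_0$. Only $A_0$ and $B_0$ can have a pole of that order. So $(t-t_0)^N\Psi\to v(1,\pm1)^{\mathsf T}$ as $t\to t_0$, with $v\neq0$ independent of $\delta$. Taking this limit in Eq.~(\ref{CONG}) gives $C(\delta)\equiv\pm e^{-i\delta t_0}$. For any two poles $t_0$ and $t_1$, it follows that
\begin{equation}
e^{-2i\delta(t_0-t_1)}\equiv1 . \label{POLES}
\end{equation}

As $f$ is real, we may take $t_1=t_0^*\neq t_0$. Then the zeros of $D$ are simple and have the form $z_k=-iy_k$, where the $y_k$ are positive integer multiples of $\pi/(2|\mathrm{Im}\,t_0|)$. Let $1/T$ be their greatest common divisor. The coefficients of the system (\ref{CONG}) are now polynomials in $\zeta=e^{-t/T}$, so $f$ is rational in $\zeta$.

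By integrability, $f$ vanishes at $\zeta=0$ and $\zeta=\infty$. By Eq.~(\ref{POLES}), all its poles have the same value $\zeta_0^2$ of $\zeta^2$. They are simple, so $f\propto\zeta/(\zeta^2-\zeta_0^2)$. The pair $\pm\zeta_0$ is invariant under conjugation and avoids the positive axis. Hence $\zeta_0$ is imaginary, and $f\propto\mathrm{sech}[(t-t_c)/T]$ with real $t_c$. The residues $|d_j|=n_j$ fix the amplitudes to those of Eq.~(\ref{SECH}). Conversely, Eq.~(\ref{UJ}) has $N=n_3$. This proves (iii).

Insensitivity to the detuning has no counterpart for the coupling strength. Take arbitrary integrable couplings and replace $H$ by $\lambda H$. The propagator is entire in $\lambda$, with norm at most $\exp(|\lambda|\int\|H\|dt)$. If the collision is closed on an interval of $\lambda$, it is thus closed for all real $\lambda$. Its lower block $W(\lambda)$ then obeys $W(\lambda)W(\lambda^*)^\dagger=1$ for all complex $\lambda$. Reversing the sign of level 2 shows that $W$ is even, so $W$ is unitary on the imaginary axis as well as the real one. The Phragm\'en--Lindel\"of theorem bounds $W$ in each quadrant, and Liouville's theorem gives $W=W(0)=1$. \textit{Every nontrivial closed collision therefore needs a tuned coupling strength.}

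The same argument settles the case of oscillator ancillas, in which $\sigma_{A_m}^{10}$ in Eq.~(\ref{H}) is a creation operator. The coupled sectors are spanned by $|\mu,\nu-1,0\rangle$, $|\mu-1,\nu,1\rangle$, and $|\mu-1,\nu-1,2\rangle$, with $\mu,\nu\geq1$. All are thermally occupied. Each is a copy of $\mathcal K_3$ with the couplings multiplied by $(\lambda_1,\lambda_2)=(\sqrt\mu,\sqrt\nu)$.

The leakage amplitudes are entire functions of exponential type in each $\lambda_m$. By Jensen's formula, such a function has $O(R)$ zeros in a disc of radius $R$ unless it vanishes identically. A closed collision requires about $R^2$ zeros. Applying this to one variable at a time, we find that the leakage vanishes for all $\lambda_1,\lambda_2$. The previous argument gives $W=1$ in every sector. \textit{With oscillator ancillas, every closed collision acts trivially on the qubit.} This does not exclude approximate schemes, such as the filtered baths suggested in Ref.~\cite{Yan}.

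\section{Conclusions}

We have shown that two-body collisions with two streams of thermal qubits can couple a qubit exactly to an effective bath of any negative temperature. The master equation holds after every collision, and no work is supplied. Neither a large detuning nor a restricted collision duration is needed. What is needed is that the top level be emptied in all three thermally occupied sectors. The far-off-resonant scheme of Ref.~\cite{Yan} never meets this condition, and its qubit is transient.

Closed collisions with constant couplings are classified by integer triangles. A four-segment collision works for any detuning and duration, minimizes the dephasing, and reproduces the master equation of Ref.~\cite{Yan} with an error bounded uniformly in time. A common real envelope can be closed at all detunings exactly when the coupling ratio is Pythagorean, and the hyperbolic secant is the unique solution of least winding.

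These results concern the Hamiltonian (\ref{H}) and assume that the top level does not decay during a collision. The sharp constant in the minimal duration, and the classification for complex or unequal envelopes, remain open.

\end{document}
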